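\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate]{label = (\roman*)}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof that the GKM graph determines the Stiefel--Whitney classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Goertsches, Konstantis and Zoller proved that the equivariant Stiefel--Whitney classes of an integer GKM manifold can be read off from its GKM graph, given the usual condition on the isotropy groups. We give a short proof of this theorem, including their explicit formula and their description of equivariant cohomology with $\ZZ_p$ coefficients. The formula follows from one congruence for the Chern class of a complex structure that a circle induces along each invariant $2$-sphere. The description of the cohomology follows from Poincar\'e duality and the fixed point formula for integrals. Neither the Chang--Skjelbred Lemma nor a classification of equivariant vector bundles is needed.
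\end{abstract}

\section{Introduction}

A GKM manifold $M$ carries an action of a compact torus $T$ whose orbits of dimension at most one form finitely many $2$-spheres, meeting at fixed points. This configuration is recorded in a graph $\Gamma$ labelled by isotropy weights. Going back to Goresky--Kottwitz--MacPherson \cite{GKM}, one computes equivariant cohomology and characteristic classes from $\Gamma$ by restricting to the fixed points. For Stiefel--Whitney classes this is not enough, because with $\ZZ_2$ coefficients the restriction map can have a kernel when some weight is even.

Goertsches--Konstantis--Zoller \cite{GKZ} solved this problem, and thereby completed an argument in \cite{GKZ6}. For every prime $p$ they construct a morphism
\[
\Phi\colon H^*_T(M;\ZZ_p)\longrightarrow H^*_T(\Gamma;\ZZ_p)\oplus B^*(\Gamma,p),
\]
whose target is graph cohomology with one extra summand for each edge of weight divisible by $p$. They show that $\Phi$ is injective under Condition \eqref{eq:cond} below \cite[Theorem 3.4]{GKZ}. Without assuming this condition, they express the image of the total equivariant Stiefel--Whitney class in terms of $\Gamma$ \cite[Theorem 4.4]{GKZ}. Together these give their main result, that under Condition \eqref{eq:cond} the graph determines the Stiefel--Whitney classes. In this note we reprove all three statements with the same hypotheses, see Theorem \ref{thm:modp}, Theorem \ref{thm:SW} and Corollary \ref{cor:main}.

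The proof of the formula in \cite{GKZ}, which is the only one we know of, splits the normal bundle of an invariant sphere into line bundles. For this it classifies real $T$-bundles over $S^2$, using clutching functions and the connectedness of certain centralizers. A separate argument tracks the formula through changes of signs and of the connection. We use instead the classical fact that a generic circle fixing the sphere makes its normal bundle complex. The new observation is that, for every permitted choice of signs and connection, the combinatorial expression is congruent modulo $2$ to the resulting Chern class, factor by factor (Lemma \ref{lem:signs}). This shows at once that the expression is well defined and that it is correct.

Injectivity of $\Phi$ is obtained in \cite{GKZ} from the localization theorem with general coefficients, a Mayer--Vietoris argument on a thickened one-skeleton, and a computation of the mod $p$ equivariant cohomology of spheres. We interpret the extra components of $\Phi$ as integrals over spheres. Injectivity then follows from the integral GKM theorem by dividing by $p$. That theorem is also an input of \cite{GKZ}, where it is quoted as a consequence of the Chang--Skjelbred Lemma \cite{CS} in the integral form of Franz--Puppe \cite{FP}. So that no work is left in a citation, we prove it directly from Poincar\'e duality (Proposition \ref{prop:integral}), adapting a pole cancellation of Guillemin--Zara \cite{GZ}. Remarks \ref{rem:credit1} and \ref{rem:credit2} give the origins of the ideas we use.

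\section{GKM manifolds}

Let $T$ be a compact torus of dimension $k$. We write $R=H^*(BT;\ZZ)\cong\ZZ[x_1,\ldots,x_k]$ and identify characters of $T$ with elements of $H^2(BT;\ZZ)$. Reduction of coefficients modulo a given prime $p$ is denoted by $r$, and the restriction of an equivariant class $x$ to a fixed point $v$ by $x_v$.

\begin{defn}
An \emph{integer GKM manifold} is a closed orientable smooth $T$-manifold $M$ of dimension $2n$ such that $H^{odd}(M;\ZZ)=0$, the set $M^T$ is finite, and $M_1=\{q\in M\mid \dim T\cdot q\leq 1\}$ is a finite union of invariant $2$-spheres.
\end{defn}

The GKM graph $\Gamma$ of $M$ has vertex set $V=M^T$ and one edge $e$ for each invariant sphere $S_e$, labelled by its nonzero weight $\alpha(e)\in H^2(BT;\ZZ)/\pm1$. If $E_v$ is the set of edges at $v$, then $T_vM=\bigoplus_{e\in E_v}T_vS_e$. We fix for each edge an initial vertex $i(e)$, a terminal vertex $t(e)$ and a representative $\alpha_e$ of $\alpha(e)$. The graph $\Gamma$ is an abstract GKM graph in the following sense, see \cite{GZ} and \cite[Proposition 2.3]{GW}.

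\begin{defn}\label{defn:graph}
An \emph{abstract GKM graph} is a finite $n$-valent graph without loops, with nonzero edge labels in $H^2(BT;\ZZ)/\pm1$, such that
\begin{enumerate}
\item the labels at each vertex are pairwise linearly independent, and
\item for each edge $e$, the labels at $i(e)$ and at $t(e)$ have representatives $\beta_1,\ldots,\beta_n$ and $\gamma_1,\ldots,\gamma_n$, with $\beta_1$ and $\gamma_1$ belonging to $e$, such that $\beta_j\equiv\gamma_j \bmod \alpha_e$ for all $j$.
\end{enumerate}
We call such ordered representatives an \emph{admissible choice along $e$}. In the language of \cite{GKZ}, this is a compatible connection along $e$ together with matching signs.
\end{defn}

\begin{defn}
For $A=\ZZ$ or $\ZZ_p$, the \emph{equivariant graph cohomology} of $\Gamma$ is the algebra
\[
H^*_T(\Gamma;A)=\{f\in H^*(BT;A)^V\mid f_{i(e)}\equiv f_{t(e)} \bmod \alpha_e\text{ for all edges }e\}.
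\]
\end{defn}

The hypothesis on the isotropy groups in \cite{GKZ} is the following:
\begin{equation}\label{eq:cond}
\text{Each point of }M\setminus M_1\text{ has its isotropy group inside a proper subtorus of }T.
\end{equation}

Besides basic properties of characteristic classes, we use two standard facts. Both hold for every oriented integer GKM manifold $M$, and in particular for the spheres $S_e$.

\begin{enumerate}[label=(\alph*)]
\item \emph{Leray--Hirsch.} By Poincar\'e duality and universal coefficients $H^*(M;\ZZ)$ is torsion free, and the spectral sequence of the Borel fibration collapses for degree reasons. Hence a homogeneous basis of $H^*(M;\ZZ)$ lifts to a homogeneous $R$-basis of $H^*_T(M;\ZZ)$. In particular $r\colon H^*_T(M;\ZZ)\to H^*_T(M;\ZZ_p)$ is onto, with kernel $pH^*_T(M;\ZZ)$.

\item \emph{The fixed point formula} \cite{AB,BV}. Integration over the fiber of the Borel fibration is an $H^*(BT;A)$-linear map $\int_M\colon H^*_T(M;A)\to H^{*-2n}(BT;A)$. It commutes with change of coefficients, and its constant term is evaluation on $[M]$. For $x\in H^*_T(M;\ZZ)$ one has
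\begin{equation}\label{eq:ABBV}
\int_M x=\sum_{v\in V}\frac{x_v}{\varepsilon_v}
\end{equation}
in the fraction field of $R$. Here $\varepsilon_v=\pm\prod_{e\in E_v}\alpha_e$ is the equivariant Euler class of $T_vM$. The usual statement with complex coefficients implies this one, as $R\subset R\otimes\CC$.
\end{enumerate}

We give $S_e$ an invariant complex structure, and so an orientation, with weights $\alpha_e$ at $i(e)$ and $-\alpha_e$ at $t(e)$. For any tuple $f$ of polynomials with entries at $i(e)$ and $t(e)$ we put $\partial_ef=(f_{i(e)}-f_{t(e)})/\alpha_e$. Then \eqref{eq:ABBV} for $S_e$ says that
\begin{equation}\label{eq:sphere}
\partial_ex=\int_{S_e}x\in R\qquad\text{for all }x\in H^*_T(S_e;\ZZ).
\end{equation}
Thus restriction to the fixed points defines a morphism $\rho\colon H^*_T(M;\ZZ)\to H^*_T(\Gamma;\ZZ)$.

\begin{lem}\label{lem:poles}
Let $M$ be an integer GKM manifold satisfying \eqref{eq:cond}. Then $\sum_v f_v/\varepsilon_v\in R$ for every $f\in H^*_T(\Gamma;\ZZ)$.
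\end{lem}

\begin{proof}
We first note that the labels $\beta,\beta'$ of two edges at a vertex $v$ are coprime in $R$. Being linearly independent, they share no linear factor. Near $v$ there is a point with isotropy group $\ker\beta\cap\ker\beta'$, and it lies outside $M_1$. If a prime number $p$ divided $\beta$ and $\beta'$, this group would contain all $p^k$ solutions of $t^p=1$. This contradicts \eqref{eq:cond}, since a proper subtorus contains at most $p^{k-1}$ of them.

As $R$ is factorial, it suffices to write the sum, for each prime element $\pi\in R$, with a denominator not divisible by $\pi$. By coprimality the edges $e$ with $\pi\mid\alpha_e$ are pairwise disjoint, and $\pi$ divides $\varepsilon_v$ only if $v$ lies on one of them. For such an edge, let $a$ and $b$ be the values at $i(e)$ and $t(e)$ of the equivariant Euler class of the oriented normal bundle of $S_e$. Then $\varepsilon_{i(e)}=\alpha_ea$ and $\varepsilon_{t(e)}=-\alpha_eb$, so the two endpoints contribute
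\[
\frac{f_{i(e)}}{\alpha_ea}-\frac{f_{t(e)}}{\alpha_eb}=\frac1{ab}\cdot\frac{f_{i(e)}b-f_{t(e)}a}{\alpha_e}.
\]
Here $\pi\nmid ab$ by coprimality. The last fraction lies in $R$, because modulo $\alpha_e$ we have $f_{i(e)}\equiv f_{t(e)}$ by assumption and $a\equiv b$ by \eqref{eq:sphere}.
\end{proof}

\begin{prop}\label{prop:integral}
If the integer GKM manifold $M$ satisfies \eqref{eq:cond}, then $\rho\colon H^*_T(M;\ZZ)\to H^*_T(\Gamma;\ZZ)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $b_1,\ldots,b_m$ be an $R$-basis as in (a). The determinant of the matrix $(\int_Mb_ib_j)$ is a homogeneous polynomial, with constant term $\pm1$ by Poincar\'e duality. So it equals $\pm1$. Hence every $R$-linear map $H^*_T(M;\ZZ)\to R$ is of the form $y\mapsto\int_Mxy$ for a unique $x$.

If $\rho(x)=0$, then $\int_Mxy=0$ for all $y$ by \eqref{eq:ABBV}, so $x=0$. Now let $f\in H^*_T(\Gamma;\ZZ)$. By Lemma \ref{lem:poles}, applied to $f\rho(y)$, the $R$-linear map $y\mapsto\sum_vf_vy_v/\varepsilon_v$ takes values in $R$. So there is a class $x$ with
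\[
\sum_v\frac{f_vy_v}{\varepsilon_v}=\int_Mxy=\sum_v\frac{x_vy_v}{\varepsilon_v}\qquad\text{for all }y\in H^*_T(M;\ZZ).
\]
Take for $y$ the equivariant Thom class $\Th(v)$ of a fixed point $v$, which restricts to $\varepsilon_v$ at $v$ and to $0$ at the other fixed points. This gives $f_v=x_v$, so $f=\rho(x)$.
\end{proof}

\begin{rem}\label{rem:credit1}
Proposition \ref{prop:integral} is known and follows from \cite{FP}. See also \cite[Chapter 7]{AF} for varieties, \cite[Appendix B]{CK} for Hamiltonian actions, and \cite{Z} for weights that are not coprime. The cancellation of poles along edges is the argument of \cite[Theorem 2.2]{GZ}, carried over to unsigned graphs in \cite[Section 3]{GKZPD}. Those papers work over a field of characteristic zero, whereas we also let $\pi$ be a prime number. The idea of finding the image of $\rho$ through duality and \eqref{eq:ABBV} appears, for rational Chow rings, in work of Evain \cite{E}. Condition \eqref{eq:cond} enters our proofs only through the coprimality of adjacent labels. The two are equivalent by \cite[Proposition 2.8]{GKZ} (cf.\ \cite[Proposition 3.10]{CK}), and we repeated the easy direction above.
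\end{rem}

\section{A description of $H^*_T(M;\ZZ_p)$ via integration}

Fix a prime $p$. As in \cite{GKZ}, let $E(\Gamma,p)$ be the set of edges whose label is divisible by $p$, and let $B^*(\Gamma,p)=\bigoplus_{e\in E(\Gamma,p)}H^{*-2}(BT;\ZZ_p)$. The sum $H^*_T(\Gamma;\ZZ_p)\oplus B^*(\Gamma,p)$ is an $H^*(BT;\ZZ_p)$-algebra with product
\[
(f,g)(f',g')=\bigl(ff',\,(f_{i(e)}g'_e+f'_{i(e)}g_e)_{e\in E(\Gamma,p)}\bigr).
\]
For $f\in H^*_T(\Gamma;\ZZ)$ and $x\in H^*_T(M;\ZZ_p)$ we set
\[
\Psi(f)=\Bigl((r(f_v))_{v\in V},\ (r(\partial_ef))_{e\in E(\Gamma,p)}\Bigr),\qquad
\Phi(x)=\Bigl((x_v)_{v\in V},\ \bigl({\textstyle\int_{S_e}}x\bigr)_{e\in E(\Gamma,p)}\Bigr).
\]

\begin{thm}\label{thm:modp}
For every integer GKM manifold $M$, the map $\Phi$ is a morphism of $H^*(BT;\ZZ_p)$-algebras which fits into the commutative square
\[
\begin{tikzcd}
H^*_T(M;\ZZ)\arrow{r}{\rho}\arrow{d}{r} & H^*_T(\Gamma;\ZZ)\arrow{d}{\Psi}\\
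H^*_T(M;\ZZ_p)\arrow{r}{\Phi} & H^*_T(\Gamma;\ZZ_p)\oplus B^*(\Gamma,p).
\end{tikzcd}
\]
Under Condition \eqref{eq:cond}, it is an isomorphism onto the image of $\Psi$.
\end{thm}

\begin{proof}
We have $\Phi r=\Psi\rho$ by \eqref{eq:sphere}. The map $\Psi$ is $R$-linear and unital. It is multiplicative because $\partial_e(ff')=f_{i(e)}\partial_ef'+f'_{t(e)}\partial_ef$, and $r(f'_{t(e)})=r(f'_{i(e)})$ for $e\in E(\Gamma,p)$. As $r$ is onto, $\Phi$ is an algebra morphism with the same image as $\Psi\rho$.

Now assume \eqref{eq:cond}. By Proposition \ref{prop:integral} and (a), it remains to show that $\ker\Psi\subset pH^*_T(\Gamma;\ZZ)$. If $\Psi(f)=0$, then $f=pg$ for some $g\in R^V$, so that
\[
\alpha_e\,\partial_ef=p\,(g_{i(e)}-g_{t(e)})
\]
for every edge $e$. Moreover $p$ divides $\partial_ef$. For $e\in E(\Gamma,p)$ this is part of the assumption $\Psi(f)=0$. For the other edges it follows from the displayed equation, since $p$ is prime in $R$. Dividing the equation by $p$ shows that $g\in H^*_T(\Gamma;\ZZ)$.
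\end{proof}

\begin{rem}
The square determines $\Phi$, so $\Phi$ is the map of \cite[Theorem 3.4]{GKZ}. That theorem also factors the restriction $H^*_T(M;\ZZ_p)\to\bigoplus_eH^*_T(S_e;\ZZ_p)$ as $\eta\circ\Phi$. We do not need this, but it follows by applying Theorem \ref{thm:modp} to $S_e$, where \eqref{eq:cond} is vacuous. For the one-edge graph $\Psi$ is onto, as one sees from the pairs $(g+h\alpha_e,g)$ with $g,h\in R$. So the map $\Phi_{S_e}$ is an isomorphism. The $e$-component of $\eta$ is the projection to the entries belonging to $e$ and its endpoints, followed by $\Phi_{S_e}^{-1}$.
\end{rem}

\section{Stiefel--Whitney classes via invariant complex structures}

From now on $p=2$, so that $\Phi$ and $\Psi$ do not depend on the directions of the edges or on the signs of the $\alpha_e$. The following is the class introduced in \cite[Lemma 4.1, Definition 4.2]{GKZ}. That it is well defined is part of Lemma \ref{lem:signs}.

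\begin{defn}\label{defn:SW}
The \emph{total equivariant Stiefel--Whitney class} $w^T(\Gamma)$ of an abstract GKM graph $\Gamma$ has the components
\[
w_v=r\Bigl(\prod_{l\in E_v}(1+\alpha_l)\Bigr),\qquad
w_e=r\left(\frac{\prod_{j=1}^n(1+\beta_j)-\prod_{j=1}^n(1+\gamma_j)}{\alpha_e}\right)
\]
for $v\in V$ and $e\in E(\Gamma,2)$, where the $\beta_j,\gamma_j$ are an admissible choice along $e$.
\end{defn}

Fix any edge $e$ and consider the ring
\[
A_e=\{(f,g)\in R^2\mid f\equiv g \bmod\alpha_e\},
\]
with entries indexed by $i(e)$ and $t(e)$, so that $\partial_e\colon A_e\to R$ is $R$-linear. Choose a linear form $\lambda\colon H^2(BT;\ZZ)\to\ZZ$ which vanishes on $\alpha_e$, but not on the label of any other edge at $i(e)$ or $t(e)$. This is possible because these finitely many labels are each linearly independent of $\alpha_e$. For such an edge $l$, let $\alpha_l^+$ be the representative of $\alpha(l)$ on which $\lambda$ is positive, and put
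\[
c_\lambda=\Bigl((1+\alpha_e)\prod_{l\in E_{i(e)}\setminus\{e\}}(1+\alpha_l^+),\ \ (1-\alpha_e)\prod_{l\in E_{t(e)}\setminus\{e\}}(1+\alpha_l^+)\Bigr)\in R^2.
\]

\begin{lem}\label{lem:signs}
The pair $c_\lambda$ lies in $A_e$, and every admissible choice along $e$ satisfies
\[
\Bigl(\prod_{j=1}^n(1+\beta_j),\ \prod_{j=1}^n(1+\gamma_j)\Bigr)\equiv c_\lambda\mod 2A_e.
\]
Consequently $w_e=r(\partial_ec_\lambda)$ for $e\in E(\Gamma,2)$, and $w^T(\Gamma)$ is a well-defined element of $H^*_T(\Gamma;\ZZ_2)\oplus B^*(\Gamma,2)$.
\end{lem}

\begin{proof}
The pairs $u_j=(\beta_j,\gamma_j)$ lie in $A_e$, and the left hand side is $\prod_j(1+u_j)$. For $j\geq2$ we have $\lambda(\beta_j)=\lambda(\gamma_j)\neq0$, so making these two weights positive changes either both signs or neither. Hence
\[
c_\lambda=\bigl(1+(\alpha_e,-\alpha_e)\bigr)\prod_{j\geq2}(1\pm u_j)\in A_e.
\]
Modulo $2A_e$ we have $-u_j\equiv u_j$. We also have $(\alpha_e,-\alpha_e)\equiv(\pm\alpha_e,\pm\alpha_e)=u_1$, because $(\alpha_e,0)$ and $(0,\alpha_e)$ lie in $A_e$. This proves the congruence.

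Applying $r\circ\partial_e$ gives $w_e=r(\partial_ec_\lambda)$, where the right hand side does not involve the admissible choice. Finally $(w_{i(e)},w_{t(e)})$ is the reduction of $c_\lambda\in A_e$ for every edge $e$, so $(w_v)\in H^*_T(\Gamma;\ZZ_2)$.
\end{proof}

We write $w^T(M)\in H^*_T(M;\ZZ_2)$ for the total Stiefel--Whitney class of the Borel construction of $TM$. The next theorem does not require Condition \eqref{eq:cond}.

\begin{thm}\label{thm:SW}
Every integer GKM manifold $M$ with GKM graph $\Gamma$ satisfies $\Phi(w^T(M))=w^T(\Gamma)$.
\end{thm}

\begin{proof}
The total Stiefel--Whitney class of a complex vector bundle is the reduction of its total Chern class. As $T_vM\cong\bigoplus_{l\in E_v}\CC_{\alpha_l}$, this gives $w^T(M)_v=w_v$.

Let $e\in E(\Gamma,2)$, choose $\lambda$ as above, and regard it as a homomorphism $S^1\to T$. Since $\lambda(\alpha_e)=0$, this circle fixes $S_e$ pointwise and acts linearly on each fiber of the normal bundle $N$. It fixes no nonzero vector over $i(e)$. The same then holds in every fiber, because averaging over the circle is a projection of locally constant rank and $S_e$ is connected. So the infinitesimal generator $D$ of the circle action is an invertible endomorphism of $N$. It commutes with $T$ and is skew-symmetric for a $T$-invariant metric. Therefore
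\[
J=D\,(-D^2)^{-1/2}
\]
is a $T$-invariant complex structure on $N$. On a summand $\CC_\beta$ of the fiber over $i(e)$ or $t(e)$, the map $D$ is multiplication by $\sqrt{-1}\,\lambda(\beta)$. Hence the complex weights of $(N,J)$ at these points are the $\alpha_l^+$.

Thus $TM|_{S_e}\cong TS_e\oplus N$ is a complex $T$-bundle whose total equivariant Chern class $c$ restricts to $c_\lambda$ on the two fixed points. By \eqref{eq:sphere} and Lemma \ref{lem:signs},
\[
\int_{S_e}w^T(M)=r\Bigl(\int_{S_e}c\Bigr)=r(\partial_ec_\lambda)=w_e.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:credit2}
The computation at the vertices is from \cite{GKZ6}, and the strategy of reducing a Chern class along each sphere is from \cite{GKZ}. The complex structure on the normal bundle of the fixed set of a circle is classical, see e.g.\ \cite{AH}. Comparing the normal weights at the two poles on $\ker\alpha_e$ is also how the connection is constructed in \cite{GZ}.
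\end{rem}

An isomorphism of GKM graphs is a graph isomorphism together with an automorphism of $T$ that matches up the labels. It induces an isomorphism of graph cohomologies, by permuting the entries and applying the induced automorphism of $R$.

\begin{cor}\label{cor:main}
Let $M$ be an integer GKM manifold satisfying \eqref{eq:cond}. Under the isomorphism
\[
H^*_T(M;\ZZ_2)\cong H^*_T(\Gamma;\ZZ)/2H^*_T(\Gamma;\ZZ)
\]
induced by $\rho$, the class $w^T(M)$ is the coset $\Psi^{-1}(w^T(\Gamma))$. If $M'$ is a second such manifold, then every isomorphism between the GKM graphs of $M$ and $M'$ induces ring isomorphisms
\[
H^*_T(M;\ZZ)\cong H^*_T(M';\ZZ)\qquad\text{and}\qquad H^*(M;\ZZ)\cong H^*(M';\ZZ)
\]
whose reductions modulo $2$ send $w^T(M)$ to $w^T(M')$ and $w(M)$ to $w(M')$.
\end{cor}

\begin{proof}
The first statement combines Proposition \ref{prop:integral} with Theorems \ref{thm:modp} and \ref{thm:SW}. The ring $H^*_T(\Gamma;\ZZ)$, the map $\Psi$ and the class $w^T(\Gamma)$ are defined by the labelled graph alone and are preserved by isomorphisms of GKM graphs. This gives the claim about $w^T$. By (a), $H^*(M;\ZZ)$ is the quotient of $H^*_T(M;\ZZ)$ by the ideal generated by $H^2(BT;\ZZ)$, so the isomorphism descends to ordinary cohomology. Modulo $2$ the quotient map sends $w^T(M)$ to $w(M)$ by naturality, and likewise for $M'$.
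\end{proof}

\begin{rem}
As $r$ is onto, Theorems \ref{thm:modp} and \ref{thm:SW} also show that $w^T(\Gamma)$ lies in the image of $\Psi$ for the graph of any integer GKM manifold, whether or not \eqref{eq:cond} holds. This is the obstruction to realizability of \cite[Corollary 4.6]{GKZ}.
\end{rem}

\end{document}
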